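\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\BR}{\mathit{BR}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}

\title{\bf Mutual Deception in Bimatrix Games: \\ Equilibria Exist and Are Easy to Find}
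\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A player who acts through an agent can profit from giving that agent payoffs other than her true ones. When all players do this, the stable outcomes are known in economics as mental equilibria. The same problem arises in ML as the meta-game between the users of no-regret learning agents. Once the agents may randomize, standard fixed-point arguments do not apply, and existence was known only in special cases such as $2\times 2$ games. We characterize the mental equilibria of every bimatrix game, prove that one always exists, and compute one in polynomial time. We also show that existence can fail with three players. For learning agents, we compute near-optimal misreports, and we determine, for almost all bimatrix games, which utilities arise in equilibria that do not depend on the agents' algorithms. Our main tool extends a technique for deceiving a Stackelberg leader to mixed responses.
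\end{abstract}

\section{Introduction}

Many games are played by {\em agents} whose objectives were chosen by someone else. The owner of a firm writes the contract of its manager \citep{FJ87}, evolution shapes the preferences on which individuals act \citep{DEY07,HSS07}, and an advertiser enters her values into an automated bidder \citep{KN22}. In each case a distorted objective can be useful, because the other agents adapt to it. It is then natural to ask whether there are objectives that nobody wishes to distort any further.

For finite games, \citet{WMG17} formalized this question through the notion of {\em mental equilibrium}. Each player chooses an arbitrary payoff function, and a Nash equilibrium of the resulting game is played. No player should be able to raise her true utility by choosing another function. When two agents are confined to pure strategies, Winter et al.\ characterize the outcomes by the players' pure maximin utilities. Mixed strategies make the problem harder. A mixed Nash equilibrium of the true game is typically not a mental equilibrium. Moreover, the outcome depends discontinuously on the chosen payoffs, so the usual fixed-point theorems are of no help. Existence is known for $2\times 2$ games \citep{OS09}, and it is easy for zero-sum games and for games with a pure Nash equilibrium. As far as we know, it has remained open for general games, even with two players.

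\citet{KN22} reached the same problem from the side of learning. In their {\em meta-game}, users report payoffs to no-regret agents, who then play repeatedly. They identify profitable misreports in dominance-solvable games, and they find the equilibria of the meta-game for linear Cournot competition and for $2\times 2$ games of opposing interests. Their analysis does not cover general bimatrix games.

The one-sided problem is much better understood. \citet{BGHMRV20} showed that a follower in a Stackelberg game can make a profile optimal for the leader, by faking his payoffs, exactly when the profile gives the leader at least her maximin utility. Their insight is that the threat of holding the leader to this utility can always be encoded in a payoff matrix. We use this idea to solve the two-sided problem.

\subsection*{Our Contribution}

We first characterize the mental equilibria of every bimatrix game (Theorem~\ref{thm:char}). A profile is one if and only if each player obtains at least her maximin utility and is indifferent among the pure strategies that her {\em opponent} uses. Our main result is that such a profile always exists and can be computed in polynomial time, together with the fake payoffs (Theorem~\ref{thm:exist}). This needs no assumption on the game. It contrasts with the PPAD-completeness of finding a Nash equilibrium \citep{CDT09}. We also show two limits of the result. It is NP-complete to decide whether some mental equilibrium meets given utility targets (Theorem~\ref{thm:np}). Furthermore, a third player can destroy existence, even if he has only one strategy (Theorem~\ref{thm:three}).

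We then consider learning agents. Against any report satisfying a standard regularity condition, we construct a misreport that secures the user's Stackelberg value, up to an arbitrarily small loss, for all no-regret agents. No report guarantees more (Theorem~\ref{thm:manip}). Finally, we determine for almost all games the utilities of those equilibria that are valid for all no-regret agents. They come only from pure Nash equilibria and from $2\times 2$ subgames of opposing interests (Theorem~\ref{thm:robust}). In some games, not even an approximate equilibrium of this kind exists (Theorem~\ref{thm:shapley}).

\subsection*{Other Related Work}

Deception by imitating fake payoffs was studied by \citet{GXGTRW19} for finitely many possible reports. The result of \citet{BGHMRV20} has been extended to game trees \citep{CDL22} and to followers who must learn the leader's payoffs \citep{CDGL23}. In all these papers only one player deceives. Folk theorems for two-sided commitment \citep{T04,KKLS10} use devices that can inspect one another. Our agents can only best respond to one another's play, which is why an indifference condition appears.

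Another line of work lets an unrestricted optimizer play against a learner. \citet{DSS19} show that, under a mild condition, she can approach her Stackelberg value against any no-regret learner. They also show that she cannot exceed it against a learner without swap regret. Optimal play against specific learners is computationally hard \citep{ADR25,SV26}. \citet{BSV23} consider the game in which players choose algorithms. They show that in almost all games without a pure Nash equilibrium, no two algorithms that have no swap regret for the {\em true} payoffs are in equilibrium.

\section{Preliminaries}\label{sec:prelim}

A bimatrix game $\calG=(A,B)$ is played by a row player and a column player,\footnote{We use ``she'' for the row player and for an unspecified player, and ``he'' for the others.} whose true payoffs are $A,B\in\mathbb{R}^{m\times n}$. In statements about running time, all inputs are rational. We write $\Delta(S)$ for the distributions over a set $S$, and we identify pure strategies with unit vectors $\ee_i$. For a matrix $C$ and mixed strategies $\xx\in\Delta([m])$ and $\yy\in\Delta([n])$, let $C(\xx,\yy)=\xx^{\mathsf T}C\yy$. We also write $\ip{C}{Z}=\sum_{i,j}C(i,j)Z(i,j)$, and $J$ for the all-ones matrix.

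For nonempty $S\subseteq[m]$ and $T\subseteq[n]$, the {\em maximin utilities} of the subgame $S\times T$ are
\[
M_1(S,T)=\max_{\xx\in\Delta(S)}\min_{j\in T}A(\xx,j),
\qquad
M_2(S,T)=\max_{\yy\in\Delta(T)}\min_{i\in S}B(i,\yy).
\]
For the whole game we write $M_1$ and $M_2$.

\paragraph{Reports and Mental Equilibria.}
The players hand {\em reports} $\tA,\tB\in\mathbb{R}^{m\times n}$ to their agents, who play the {\em declared game} $(\tA,\tB)$. Throughout, Nash equilibria may be mixed.

\begin{definition}[Mental equilibrium \citep{WMG17}]\label{def:mental}
A profile $(\xx,\yy)$ is a {\em mental equilibrium} of $\calG$ if it is a Nash equilibrium of a declared game $(\tA,\tB)$ such that
\begin{itemize}
\item $A(\xx',\yy')\le A(\xx,\yy)$ for every report $\tA'$ and every Nash equilibrium $(\xx',\yy')$ of $(\tA',\tB)$, and
\item $B(\xx',\yy')\le B(\xx,\yy)$ for every report $\tB'$ and every Nash equilibrium $(\xx',\yy')$ of $(\tA,\tB')$.
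\end{itemize}
We then say that the reports $(\tA,\tB)$ {\em support} $(\xx,\yy)$.
\end{definition}

The definition grants a deviator the equilibrium she likes best, which makes existence harder to obtain. In effect, each player is a Stackelberg leader facing the other player's agent. To make this precise, let $\BR_{\tB}(\zz)=\argmax_{j\in[n]}\tB(\zz,j)$, and define the row player's {\em Stackelberg value} against $\tB$ by
\[
V_1(\tB)=\max\big\{A(\zz,j)\,:\,\zz\in\Delta([m]),\ j\in\BR_{\tB}(\zz)\big\}.
\]
Define $V_2(\tA)$ symmetrically. Taking $\zz$ to be a maximin strategy shows that $V_1(\tB)\ge M_1$, and likewise $V_2(\tA)\ge M_2$.

\begin{lemma}\label{lmm:stack}
Every Nash equilibrium $(\xx,\yy)$ of $(\tA,\tB)$ satisfies $A(\xx,\yy)\le V_1(\tB)$ and $B(\xx,\yy)\le V_2(\tA)$. The reports support it if and only if both hold with equality.
\end{lemma}

\begin{proof}
The first inequality holds because $\supp\yy\subseteq\BR_{\tB}(\xx)$. It applies to every report of the row player, so no deviation gives her more than $V_1(\tB)$. If she reports a constant matrix, then every $(\zz,j)$ with $j\in\BR_{\tB}(\zz)$ is a Nash equilibrium. Hence some deviation gives her exactly $V_1(\tB)$. The argument for the column player is symmetric.
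\end{proof}

\begin{example}[\bf Mutual deception]\label{exm:first}
Let
\[
A=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}0&1\\3&0\end{pmatrix}.
\]
The unique Nash equilibrium is $\big((\frac34,\frac14),(\frac13,\frac23)\big)$, and it gives the row player $2/3$. Since $V_1(B)=3/2$, truthful reports are unstable. Now consider the maximin strategies $\xx=(\frac13,\frac23)$ and $\yy=(\frac14,\frac34)$. They form a Nash equilibrium of $(-B,-A)$, the twisted game of \citet{A61}. Their true utilities are $2/3=V_1(-A)$ and $3/4=V_2(-B)$, so $(\xx,\yy)$ is a mental equilibrium. Theorem~\ref{thm:char} will imply that it is the only one. Thus, neither pure profiles nor Nash equilibria suffice to prove existence.
\hfill$\qed$
\end{example}

\paragraph{Learning Agents.}
Let $\varphi$ be a distribution over $[m]\times[n]$ with marginals $\uu$ and $\ww$. It is a {\em coarse correlated equilibrium} (CCE) of $(\tA,\tB)$ if
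\[
\ip{\tA}{\varphi}\ge\tA(i,\ww)\ \text{ for all } i\in[m],
\qquad
\ip{\tB}{\varphi}\ge\tB(\uu,j)\ \text{ for all } j\in[n].
\]
The empirical play of no-regret agents approaches the set of CCEs, and each CCE is reached by some pair of no-regret algorithms \citep{BSV23}. We therefore adopt the black-box interpretation of the meta-game given by \citet{KN22}. A {\em device} is any function that assigns to each declared game one of its CCEs. A device defines a meta-game in which the strategies are reports, and the utilities are the true utilities of the assigned CCE.

\begin{definition}[Robust equilibrium]\label{def:robust}
A pair of reports is an {\em $\varepsilon$-robust equilibrium} if, under every device, neither player gains more than $\varepsilon$ by changing her report. For $\varepsilon=0$ we call it a {\em robust equilibrium}.
\end{definition}

Sections~\ref{sec:char} and~\ref{sec:exist} deal with mental equilibria. Section~\ref{sec:robust} deals with the stricter notion of robust equilibrium.

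\section{Two-Sided Inducibility}\label{sec:char}

Call a profile $(\xx,\yy)$ {\em balanced} if
\[
A(\xx,j)=A(\xx,\yy)\ \text{ for all } j\in\supp\yy,
\qquad
B(i,\yy)=B(\xx,\yy)\ \text{ for all } i\in\supp\xx.
\]
The goal of this section is the following characterization, in which the reports no longer appear.

\begin{theorem}\label{thm:char}
A profile $(\xx,\yy)$ is a mental equilibrium if and only if it is balanced, $A(\xx,\yy)\ge M_1$, and $B(\xx,\yy)\ge M_2$. In that case, supporting reports can be computed in polynomial time.
\end{theorem}

Necessity follows from Lemma~\ref{lmm:stack}. If $(\tA,\tB)$ support $(\xx,\yy)$, then $A(\xx,\yy)=V_1(\tB)\ge M_1$. Every $j\in\supp\yy$ is a best response to $\xx$, so $A(\xx,j)\le V_1(\tB)=A(\xx,\yy)$. Since $A(\xx,\yy)$ is an average of these numbers with positive weights, they all equal it. The same holds for the column player.

For sufficiency, a single report must make all the columns in $\supp\yy$ best responses to $\xx$, while punishing every deviation from $\xx$. The construction of \citet{BGHMRV20} does this for one column $j$, by selecting a set of other columns to carry out the punishment. In our setting, the columns that must be induced may themselves be needed for the punishment. The next proposition overcomes this difficulty.

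\begin{proposition}\label{prp:induce}
Given $\xx\in\Delta([m])$ and $a\ge M_1$, one can compute in polynomial time a report $\tB$ such that
\begin{enumerate}
\item[i.] every column $j$ with $A(\xx,j)=a$ belongs to $\BR_{\tB}(\xx)$, and
\item[ii.] $A(\zz,j)\le a$ for all $\zz\in\Delta([m])$ and all $j\in\BR_{\tB}(\zz)$.
\end{enumerate}
\end{proposition}

The building block is due to Birmpas et al. If the reported payoff of column $j$ is that of some column $k$ plus a positive multiple of $a-A(\cdot,j)$, then the agent abandons $j$ whenever $j$ would give the row player more than $a$. We arrange such blocks in a cycle. A minimax strategy provides multipliers for which the cycle closes, and the order of the columns determines the best responses to $\xx$.

\begin{proof}[Proof of Proposition~\ref{prp:induce}]
Let $D=A-aJ$. By the minimax theorem and $a\ge M_1$, there is $\pp\in\Delta([n])$, computable by an LP, such that
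\begin{equation}\label{eq:minimax}
D(\zz,\pp)\le 0\quad\text{for all }\zz\in\Delta([m]).
\end{equation}
Relabel the columns so that $\supp\pp=\{1,\dots,r\}$ and $D(\xx,1)\ge\dots\ge D(\xx,r)$. Let $k\le r$ be the smallest index with $D(\xx,k)\le0$; it exists by \eqref{eq:minimax}. Define
\begin{equation}\label{eq:report}
\tB(\zz,j)=
\begin{cases}
\sum_{\ell<j}p_\ell\,D(\zz,\ell) & \text{if } j\le r,\\[1mm]
\tB(\zz,k)-D(\zz,j) & \text{if } j>r \text{ and } D(\xx,j)=0,\\[1mm]
\tB(\zz,k)-1 & \text{if } j>r \text{ and } D(\xx,j)\ne0.
\end{cases}
\end{equation}
These functions are affine in $\zz$, so they define a matrix, which can be computed in polynomial time.

We first prove (i). For $j<r$ we have $\tB(\xx,j+1)-\tB(\xx,j)=p_jD(\xx,j)$. This is positive for $j<k$ and nonpositive for $j\ge k$, so $k$ maximizes $\tB(\xx,\cdot)$ over $\{1,\dots,r\}$. By \eqref{eq:report}, no column $j>r$ does better, and hence $k\in\BR_{\tB}(\xx)$. Now let $D(\xx,j)=0$. If $j>r$, then $\tB(\xx,j)=\tB(\xx,k)$ by definition. If $j\le r$, then $j\ge k$, and the ordering gives $D(\xx,\ell)=0$ for all $k\le\ell\le j$. So again $\tB(\xx,j)=\tB(\xx,k)$.

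To prove (ii), let $j\in\BR_{\tB}(\zz)$. We show that $D(\zz,j)\le0$.
\begin{itemize}
\item If $j<r$, then $0\ge\tB(\zz,j+1)-\tB(\zz,j)=p_jD(\zz,j)$.
\item If $j=r$, then \eqref{eq:minimax} gives $0\ge\tB(\zz,1)-\tB(\zz,r)=p_rD(\zz,r)-D(\zz,\pp)\ge p_rD(\zz,r)$. This includes the case $r=1$.
\item If $j>r$, then $j$ falls under the second case of \eqref{eq:report}, because the columns in the third case are strictly dominated by $k$. Hence $0\ge\tB(\zz,k)-\tB(\zz,j)=D(\zz,j)$. \qedhere
\end{itemize}
\end{proof}

We can now finish the proof of Theorem~\ref{thm:char}. Let $(\xx,\yy)$ be balanced, with utilities $a\ge M_1$ and $b\ge M_2$. Apply Proposition~\ref{prp:induce} to $(\xx,a)$ to obtain $\tB$. Apply it with the players exchanged to $(\yy,b)$ to obtain $\tA$. By (i) and balance, $(\xx,\yy)$ is a Nash equilibrium of $(\tA,\tB)$. By (ii), $V_1(\tB)\le a$ and $V_2(\tA)\le b$. Lemma~\ref{lmm:stack} now shows that the reports support $(\xx,\yy)$. \hfill$\qed$

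\section{Existence and Computation}\label{sec:exist}

It is not clear a priori that the conditions of Theorem~\ref{thm:char} can be met together. Pure profiles are balanced, but each of them may leave some player below her maximin utility. A pair of maximin strategies satisfies the two inequalities, but need not be balanced. Our main result is that the conditions are always compatible.

\begin{theorem}\label{thm:exist}
Every bimatrix game has a mental equilibrium. One can be computed, together with supporting reports, in polynomial time. If the game is symmetric, the profile and the reports can be chosen to be symmetric.
\end{theorem}

We need a standard counting fact about zero-sum games, which goes back to \citet{SS50}.

\begin{lemma}\label{lmm:vertex}
For nonempty $S$ and $T$, one can compute in polynomial time a strategy $\xx\in\Delta(S)$ such that $\min_{j\in T}A(\xx,j)=M_1(S,T)$, and at least $|\supp\xx|$ columns of $T$ attain this minimum.
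\end{lemma}

\begin{proof}
Consider the LP that maximizes $v$ subject to $\xx\in\Delta(S)$ and $A(\xx,j)\ge v$ for all $j\in T$. Its optimum is finite and its feasible region contains no line. So it has an optimal vertex, which can be found in polynomial time \citep{GLS81}. There are $|S|+1$ variables, so at least $|S|+1$ constraints are tight at this vertex. One of them is $\sum_ix_i=1$, and $|S|-|\supp\xx|$ of them are nonnegativity constraints. Hence at least $|\supp\xx|$ have the form $A(\xx,j)=v$.
\end{proof}

The algorithm repeatedly discards the strategies that cautious players would not use. Starting from $S=[m]$ and $T=[n]$, it proceeds as follows.
\begin{enumerate}
\item Compute a maximin strategy $\xx$ of the row player in $S\times T$ as in Lemma~\ref{lmm:vertex}. Compute a maximin strategy $\yy$ of the column player in $S\times T$ in the same way.
\item If $\supp\xx=S$ and $\supp\yy=T$, output $(\xx,\yy)$. Otherwise, replace $(S,T)$ by $(\supp\xx,\supp\yy)$ and return to Step~1.
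\end{enumerate}
Successive removal of strategies also appears in the disarmament games of \citet{DC17}. There, removals are moves of the players; here, they are only a means of computation.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Every iteration but the last decreases $|S|+|T|$, so there are fewer than $m+n$ iterations. Each one solves two LPs on submatrices of the input. The running time is therefore polynomial.

Next, we claim that neither maximin utility ever decreases. Suppose that $(S,T)$ is replaced by $(S',T')$. Since $\xx\in\Delta(S')$ and $T'\subseteq T$,
\[
M_1(S',T')\ \ge\ \min_{j\in T'}A(\xx,j)\ \ge\ \min_{j\in T}A(\xx,j)\ =\ M_1(S,T).
\]
The same holds for $M_2$. Thus the final sets satisfy $M_1(S,T)\ge M_1$ and $M_2(S,T)\ge M_2$.

For the output $(\xx,\yy)$, let
\[
T^*=\{j\in T: A(\xx,j)=M_1(S,T)\},\qquad S^*=\{i\in S: B(i,\yy)=M_2(S,T)\}.
\]
Since $\supp\xx=S$ and $\supp\yy=T$, Lemma~\ref{lmm:vertex} gives
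\[
|S|\le|T^*|\le|T|\le|S^*|\le|S|.
\]
Hence $T^*=T$ and $S^*=S$. This means that $(\xx,\yy)$ is balanced, with utilities $M_1(S,T)$ and $M_2(S,T)$. By Theorem~\ref{thm:char}, it is a mental equilibrium, and supporting reports can be computed in polynomial time.

Finally, suppose that $B=A^{\mathsf T}$. Whenever $S=T$, the two LPs coincide, so we may take $\yy=\xx$ in every iteration. The two applications of Proposition~\ref{prp:induce} then coincide too, and we may take $\tA=\tB^{\mathsf T}$.
\end{proof}

The output need not be the best mental equilibrium. In the Prisoner's Dilemma it is mutual defection, although mutual cooperation also satisfies Theorem~\ref{thm:char}. In general, optimizing over mental equilibria is intractable.

\begin{theorem}\label{thm:np}
Given a bimatrix game and a number $\theta$, it is NP-complete to decide whether some mental equilibrium gives both players utility at least $\theta$.
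\end{theorem}

\begin{proof}
For membership in NP, guess sets $S$ and $T$. Then use an LP to look for $\xx\in\Delta(S)$, $\yy\in\Delta(T)$, $a\ge\max\{\theta,M_1\}$ and $b\ge\max\{\theta,M_2\}$, such that $A(\xx,j)=a$ for all $j\in T$ and $B(i,\yy)=b$ for all $i\in S$. This is correct by Theorem~\ref{thm:char}.

For hardness, take a formula with $N$ clauses of three literals each, indexed modulo $N$. Each player has a strategy $(c,\lambda)$ for every occurrence of a literal $\lambda$ in a clause $c$. Let $\theta=1/N$, let $A$ be the identity matrix, and let
\[
B\big((c,\lambda),(d,\mu)\big)=\mathbf{1}[d=c+1]-\mathbf{1}[\mu=\neg\lambda].
\]
An opponent who mixes uniformly holds either player to at most $1/N$, so $M_1,M_2\le1/N$.

Suppose that the formula is satisfiable. Choose one true literal in each clause, and let both players mix uniformly over these $N$ occurrences. This profile is balanced with both utilities equal to $1/N$, so it is a mental equilibrium.

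Conversely, let $(\xx,\yy)$ be balanced, with supports $S,T$ and utilities at least $1/N$. For $j\in T$ we have $x_j=A(\xx,j)>0$, so $T\subseteq S$. Let $Y_d$ be the mass that $\yy$ puts on clause $d$, and let $Y'_\mu$ be its total mass on occurrences of the literal $\mu$. Balance gives
\begin{equation}\label{eq:sat}
Y_{c+1}-Y'_{\neg\lambda}\ge 1/N\quad\text{for all }(c,\lambda)\in T.
\end{equation}
So if $T$ meets clause $c$, then $Y_{c+1}\ge1/N$, and $T$ meets clause $c+1$. By induction, $T$ meets every clause and all $Y_d$ equal $1/N$. Now \eqref{eq:sat} gives $Y'_{\neg\lambda}=0$ for all $(c,\lambda)\in T$. The literals in $T$ are therefore consistent, and they satisfy the formula.
\end{proof}

\section{Robustness with Respect to the Learning Agents}\label{sec:robust}

The reports of Theorem~\ref{thm:exist} remain effective threats when agents learn. Against any agent that has no swap regret for $\tB$, the row player cannot average more than $V_1(\tB)+o(1)$, however she plays \citep{DSS19}. However, the agents need not settle on the intended profile. We now ask what can be guaranteed when all we know is that they reach a CCE.

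We start with the problem of a single user. Call $\tB$ {\em regular} if every column that is a best response to some strategy is the unique best response to some strategy. This is the condition used by \citet{BSV23}, and it holds for almost all matrices.

\begin{theorem}\label{thm:manip}
Let $\tB$ be regular and $\varepsilon>0$. There is a report $\tA$ such that every CCE of $(\tA,\tB)$ gives the row player true utility at least $V_1(\tB)-\varepsilon$. It can be computed in time polynomial in $\log(1/\varepsilon)$ and the size of $(A,\tB)$. No report guarantees more than $V_1(\tB)$ in every CCE.
\end{theorem}

The user imitates a zero-sum opponent of the other agent, and adds a small multiple of her true payoffs. The report is a Lagrangian of the Stackelberg LP; \citet{ZFA23} use Lagrangians in a similar way to compute optimal equilibria.

\begin{proof}
The last claim follows from Lemma~\ref{lmm:stack}, since every Nash equilibrium is a CCE.

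Compute a profile $(\xx,j)$ that attains $V_1(\tB)$ \citep{CS06}. By regularity, an LP yields $\zz$ and $\gamma>0$ such that $\tB(\zz,j)\ge\tB(\zz,\ell)+\gamma$ for all $\ell\ne j$. Let $H>0$ bound the absolute values of the entries of $A$, let $\delta=\varepsilon\gamma/(4H^2)$, and report
\[
\tA(i,\ell)=\tB(i,j)-\tB(i,\ell)+\delta A(i,j).
\]
Let $\varphi$ be a CCE with marginals $\uu$ and $\ww$. The column agent does not gain by switching to $j$, so
\[
\ip{\tA}{\varphi}=\tB(\uu,j)-\ip{\tB}{\varphi}+\delta A(\uu,j)\le\delta A(\uu,j).
\]
The row agent does not gain by switching to $\xx$ or to $\zz$, so
\[
\ip{\tA}{\varphi}\ge\tA(\xx,\ww)\ge\delta V_1(\tB)
\qquad\text{and}\qquad
\ip{\tA}{\varphi}\ge\tA(\zz,\ww)\ge\gamma(1-w_j)-\delta H.
\]
It follows that $A(\uu,j)\ge V_1(\tB)$ and $1-w_j\le2\delta H/\gamma$. Therefore,
\[
\ip{A}{\varphi}\ge A(\uu,j)-2H(1-w_j)\ge V_1(\tB)-\varepsilon. \qedhere
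\]
\end{proof}

In particular, if $B$ is regular, the row player gains by misreporting whenever truthful play gives her less than her Stackelberg value. \citet{KN22} showed this for dominance-solvable games.

We turn to robust equilibria, for which we need three lemmas.

\begin{lemma}\label{lmm:device}
Let $(\tA,\tB)$ be an $\varepsilon$-robust equilibrium. Then each player's true utility varies by at most $\varepsilon$ over the CCEs of $(\tA,\tB)$. Moreover, every CCE gives the players at least $V_1(\tB)-\varepsilon$ and $V_2(\tA)-\varepsilon$, respectively.
\end{lemma}

\begin{proof}
A device may choose CCEs independently for different declared games. The games $(\tA,\tB)$ and $(\tA+J,\tB)$ are different and have the same CCEs, which gives the first claim for the row player. If she reports a constant matrix other than $\tA$, the device may choose a profile that attains $V_1(\tB)$. This gives the second claim. The argument for the column player is symmetric.
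\end{proof}

By Lemmas~\ref{lmm:stack} and~\ref{lmm:device}, all CCEs of a robust equilibrium have true utilities $(V_1(\tB),V_2(\tA))$. We call these the utilities of the equilibrium. The next lemma produces further CCEs, by a perturbation in the style of \citet{MV78}. Call a matrix $Z$ {\em admissible} for $(\tA,\tB)$ if its rows and columns sum to zero, $\ip{\tA}{Z}\ge0$, and $\ip{\tB}{Z}\ge0$.

\begin{lemma}\label{lmm:perturb}
Let $(\xx,\yy)$ be a Nash equilibrium of $(\tA,\tB)$. If $Z$ is admissible and $\xx\yy^{\mathsf T}+Z\ge0$, then $\xx\yy^{\mathsf T}+Z$ is a CCE. Every two-dimensional space of matrices with zero row and column sums contains a nonzero admissible matrix.
\end{lemma}

\begin{proof}
Adding $Z$ preserves both marginals and does not decrease either agent's utility, so it preserves the CCE inequalities. For the second claim, take a nonzero $Z$ in the space with $\ip{\tA}{Z}=0$, and change its sign if necessary.
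\end{proof}

A Nash equilibrium is {\em quasi-strict} if each player uses all her pure best responses with positive probability. \citet{N99} proved that every bimatrix game has a quasi-strict equilibrium. Call a balanced profile $(\xx,\yy)$ with supports $S,T$ {\em anchored} if
\[
A(\xx,\yy)=M_1([m],T)\qquad\text{and}\qquad B(\xx,\yy)=M_2(S,[n]).
\]
In words, each strategy is a maximin strategy against the support of the other. The pure anchored profiles are exactly the pure Nash equilibria of $\calG$.

\begin{lemma}\label{lmm:anchored}
If $(\tA,\tB)$ support a profile $(\xx,\yy)$ that is a quasi-strict equilibrium of $(\tA,\tB)$, then $(\xx,\yy)$ is anchored.
\end{lemma}

\begin{proof}
The profile is balanced by Theorem~\ref{thm:char}, so $a=A(\xx,\yy)$ is at most $M_1([m],T)$. Suppose that some $\zz$ has $A(\zz,j)>a$ for all $j\in T$, and let $\xx_t=(1-t)\xx+t\zz$. Since $\BR_{\tB}(\xx)=T$, we have $\BR_{\tB}(\xx_t)\subseteq T$ for small $t>0$. But $A(\xx_t,j)>a$ for all $j\in T$, so $V_1(\tB)>a$. This contradicts Lemma~\ref{lmm:stack}. The argument for the column player is symmetric.
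\end{proof}

A matrix $C$ is {\em separable} on $S\times T$ if it has the form $C(i,j)=f(i)+g(j)$ there. If $S=\{i,i'\}$ and $T=\{j,j'\}$, this means that
\[
\kappa(C):=C(i,j)-C(i,j')-C(i',j)+C(i',j')
\]
is zero. We say that such a $2\times2$ subgame has {\em opposing interests} if $\kappa(A)\kappa(B)<0$.

\begin{definition}\label{def:generic}
The game $\calG$ is {\em generic} if the following hold.
\begin{itemize}
\item[(G1)] No $\xx$ makes $A(\xx,\cdot)$ constant on more than $|\supp\xx|$ columns, and no $\yy$ makes $B(\cdot,\yy)$ constant on more than $|\supp\yy|$ rows.
\item[(G2)] No matrix $\alpha A+\beta B$ with $(\alpha,\beta)\ne(0,0)$ is separable on a $3\times3$ subgame.
\end{itemize}
\end{definition}

Almost all games are generic. Indeed, (G1) fails only if some $k\times(k+1)$ submatrix of $A$ or $B^{\mathsf T}$ becomes singular when a row of ones is appended. Condition (G2) fails only if $A$ and $B$ are linearly dependent in the four-dimensional space of $3\times3$ matrices modulo the separable ones, for some $3\times3$ subgame.

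\begin{theorem}\label{thm:robust}
A generic game has a robust equilibrium with utilities $(a,b)$ if and only if it has an anchored profile with utilities $(a,b)$ that is either pure, or has as its support a $2\times2$ subgame of opposing interests. All such utility pairs, with corresponding reports, can be computed in polynomial time.
\end{theorem}

\begin{proof}
We first prove necessity. Let $(\tA,\tB)$ be a robust equilibrium with utilities $(a,b)$, and let $(\xx,\yy)$ be a quasi-strict equilibrium of $(\tA,\tB)$ with supports $S,T$. Its true utilities are $(a,b)=(V_1(\tB),V_2(\tA))$, so it is anchored by Lemmas~\ref{lmm:stack} and~\ref{lmm:anchored}. Balance and (G1) give $|S|=|T|=:k$. Let $\calZ$ be the space of matrices that vanish outside $S\times T$ and have zero row and column sums. For $Z\in\calZ$ we have $\xx\yy^{\mathsf T}+tZ\ge0$ for small $t>0$. Lemmas~\ref{lmm:device} and~\ref{lmm:perturb} therefore give
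\begin{equation}\label{eq:orth}
\ip{A}{Z}=\ip{B}{Z}=0\quad\text{for every admissible }Z\in\calZ.
\end{equation}

Suppose that $k\ge3$. A matrix is orthogonal to $\calZ$ exactly when it is separable on $S\times T$. So by (G2), the orthogonal projections of $A$ and $B$ onto $\calZ$ span a plane. This plane contains a nonzero admissible $Z$. By \eqref{eq:orth}, $Z$ is orthogonal to the plane, which is a contradiction.

Suppose that $k=2$, say $S=T=\{1,2\}$. If $\kappa(A)=0$, then $A(\xx,1)=A(\xx,2)$ forces $A(1,1)=A(1,2)$, contrary to (G1). So $\kappa(A)\ne0$, and similarly $\kappa(B)\ne0$. The space $\calZ$ is spanned by the matrix $Z_0$ with $\ip{C}{Z_0}=\kappa(C)$ for all $C$. By \eqref{eq:orth}, neither $Z_0$ nor $-Z_0$ is admissible, and hence $\kappa(\tA)\kappa(\tB)<0$. Let $\xx_t=\xx+t(\ee_1-\ee_2)$ and $d_j=A(1,j)-A(2,j)$. For small $|t|$ we have $\BR_{\tB}(\xx_t)\subseteq T$, and
\[
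A(\xx_t,j)=a+td_j\ \text{ for }j\in T,\qquad \tB(\xx_t,1)-\tB(\xx_t,2)=t\,\kappa(\tB).
\]
If $\kappa(\tB)>0$, then column $1$ is the best response for $t>0$, and column $2$ is the best response for $t<0$. Since $V_1(\tB)=a$, this forces $d_1\le0\le d_2$. The nonzero number $\kappa(A)=d_1-d_2$ is thus negative. In the same way, $\kappa(\tB)<0$ implies $\kappa(A)>0$. By symmetry, $\kappa(B)$ and $\kappa(\tA)$ also have opposite signs. Hence $\kappa(A)\kappa(B)<0$, as required.

We now prove sufficiency. Let $(\xx,\yy)$ be an anchored profile as in the statement, with supports $S,T$. Choose $\alpha,\beta>0$ so that $C=\alpha A+\beta B$ is separable on $S\times T$: take $\alpha=\beta=1$ in the pure case, and $\alpha=|\kappa(B)|$, $\beta=|\kappa(A)|$ otherwise. Let $H>0$ bound the absolute values of all true payoffs, and let $K=H+3H\max\{\alpha/\beta,\beta/\alpha\}$. Define
\[
\tA(i,j)=\begin{cases}-B(i,j)&\text{if }i\in S,\\-K&\text{otherwise,}\end{cases}
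\qquad
\tB(i,j)=\begin{cases}-A(i,j)&\text{if }j\in T,\\-K&\text{otherwise.}\end{cases}
\]
Consider any report $\tA'$ and any CCE $\psi$ of $(\tA',\tB)$, with row marginal $\uu'$. Since $A\le-\tB$ entrywise,
\[
\ip{A}{\psi}\le-\ip{\tB}{\psi}\le\min_{j\in T}A(\uu',j)\le M_1([m],T)=a.
\]
Likewise, no deviation gives the column player more than $b$. It remains to show that every CCE $\varphi$ of $(\tA,\tB)$ has true utilities $(a,b)$. Let
\[
R_1(i,j)=\tA(\xx,j)-\tA(i,j),\qquad R_2(i,j)=\tB(i,\yy)-\tB(i,j),\qquad R=\beta R_1+\alpha R_2.
\]
The CCE conditions give $\ip{R_1}{\varphi}\le0$ and $\ip{R_2}{\varphi}\le0$. For $(i,j)\in S\times T$, separability gives $C(i,j)=C(i,\yy)+C(\xx,j)-C(\xx,\yy)$. Together with balance, this yields
\[
R(i,j)=C(i,j)-\beta B(\xx,j)-\alpha A(i,\yy)=\beta B(i,\yy)+\alpha A(\xx,j)-\alpha a-\beta b=0.
\]
Outside $S\times T$, one of $R_1(i,j)$ and $R_2(i,j)$ is at least $K-H$ and the other is at least $-2H$, so $R(i,j)>0$. Hence $\varphi$ is supported on $S\times T$, and $\ip{R_1}{\varphi}=\ip{R_2}{\varphi}=0$.

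Let $\uu\in\Delta(S)$ be the row marginal of $\varphi$. We have just shown that $\ip{\tB}{\varphi}=\tB(\uu,\yy)$. Also $\ip{\tB}{\varphi}\ge\tB(\uu,j)$ for all $j$, so equality holds for all $j\in T$. In other words, $A(\uu,j)=\ip{A}{\varphi}$ for all $j\in T$. The only strategy in $\Delta(S)$ with the same utility against all columns of $T$ is $\xx$. This is trivial in the pure case, and it follows from $\kappa(A)\ne0$ otherwise. Thus $\uu=\xx$ and $\ip{A}{\varphi}=a$. Symmetrically, $\ip{B}{\varphi}=b$.

Finally, there are $O(m^2n^2)$ candidate supports. Each carries at most one balanced profile, and two LPs decide whether that profile is anchored.
\end{proof}

So for generic games, $2\times2$ games of opposing interests, the class studied by \citet{KN22}, are the only source of mixed robust equilibria. Approximation does not restore existence, as the following game of \citet{S64} shows.

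\begin{theorem}\label{thm:shapley}
There is $\varepsilon>0$ for which the game
\[
A=\begin{pmatrix}1&0&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
B=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}
\]
has no $\varepsilon$-robust equilibrium.
\end{theorem}

\begin{proof}
Here $M_1=M_2=1/3$. Suppose that $(\tA_t,\tB_t)$ is an $\varepsilon_t$-robust equilibrium for a sequence $\varepsilon_t\to0$. Let $(\xx_t,\yy_t)$ be a Nash equilibrium of $(\tA_t,\tB_t)$. After passing to a subsequence, these profiles converge to some $(\xx,\yy)$. By Lemma~\ref{lmm:device},
\[
A(\xx_t,\yy_t)+\varepsilon_t\ \ge\ V_1(\tB_t)\ \ge\ \max\{1/3,\,A(\xx_t,j)\}\quad\text{for all }j\in\supp\yy_t,
\]
and similarly for the column player. For large $t$, the supports of $\xx_t$ and $\yy_t$ contain those of $\xx$ and $\yy$. Hence the limit is balanced, with both utilities at least $1/3$. Thus $y_j>0$ implies $x_j\ge1/3$, and $x_i>0$ implies $y_{i+1}\ge1/3$, with indices modulo $3$. So $\xx$ and $\yy$ are uniform, and all entries of $\xx_t\yy_t^{\mathsf T}$ exceed $1/10$ for large $t$.

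Let $W$ be the plane spanned by $A-J/3$ and $B-J/3$. Its elements have zero row and column sums, and no nonzero element is orthogonal to both $A$ and $B$. By compactness, there is $c>0$ such that $\max\{|\ip{A}{Z}|,|\ip{B}{Z}|\}\ge c$ for every $Z\in W$ whose largest absolute entry is $1/10$. By Lemma~\ref{lmm:perturb}, for each large $t$ one such $Z$ makes $\xx_t\yy_t^{\mathsf T}+Z$ a CCE. Some player's true utility then differs by at least $c$ between two CCEs. Once $\varepsilon_t<c$, this contradicts Lemma~\ref{lmm:device}.
\end{proof}

\section{More Than Two Players}\label{sec:three}

Definition~\ref{def:mental} applies to any number of players: no player may have a report, and a Nash equilibrium of the resulting declared game, that raises her true utility. Theorem~\ref{thm:exist} does not extend to this setting.

\begin{theorem}\label{thm:three}
There is a three-player zero-sum game that has no mental equilibrium.
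\end{theorem}

\begin{proof}
Let the first two players have payoffs
\[
A=\begin{pmatrix}0&3&3\\3&0&2\end{pmatrix},\qquad
B=\begin{pmatrix}3&0&2\\0&3&2\end{pmatrix},
\]
and let the third player have a single strategy and payoffs $-A-B$. Suppose that there is a mental equilibrium, in which the first two players report $(\tA,\tB)$. By Lemma~\ref{lmm:stack}, it gives them $V_1(\tB)$ and $V_2(\tA)$, and no Nash equilibrium of $(\tA,\tB)$ gives either of them more. No such equilibrium gives the third player more either. As the game is zero-sum, all Nash equilibria of $(\tA,\tB)$ have the same true utilities. In particular, the reports support a quasi-strict equilibrium. By Lemma~\ref{lmm:anchored}, the game $(A,B)$ then has an anchored profile, say with supports $S,T$. We rule out each possible $S$.
\begin{itemize}
\item If $S=\{1\}$, then $T=\{1\}$, and the row player's unique best strategy against $T$ is row $2$.
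\item If $S=\{2\}$, then $T=\{2\}$, and her unique best strategy against $T$ is row $1$.
\item If $S=\{1,2\}$, then column $3$ is the column player's unique maximin strategy. Indeed, it guarantees $2$, while the other columns yield $3/2$ against the uniform mixture of the rows. So $T=\{3\}$, and the row player's unique best strategy against $T$ is row $1$.
\end{itemize}
In each case the row player's maximin strategy against $T$ does not have support $S$, which is a contradiction.
\end{proof}

\section{Directions for Future Work}\label{sec:future}

The third player in Theorem~\ref{thm:three} acts only through the choice of equilibrium that Definition~\ref{def:mental} grants to a deviator. We do not know whether existence can fail when every player has at least two strategies. A second question lies between Theorems~\ref{thm:exist} and~\ref{thm:shapley}: does every bimatrix game have approximate equilibria that are valid for all agents without {\em swap} regret? Our counterexample does not settle this, because the perturbation of Lemma~\ref{lmm:perturb} need not produce correlated equilibria. Finally, Proposition~\ref{prp:induce} uses the freedom to report every entry of the matrix. It would be useful to know which restricted report spaces, such as the valuations in an auction, still guarantee an equilibrium.

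\begin{thebibliography}{99}

\bibitem[Assos et~al.(2025)]{ADR25}
A.~Assos, Y.~Dagan, and N.~Rajaraman. Computational intractability of strategizing against online learners. arXiv:2503.04202, 2025.

\bibitem[Aumann(1961)]{A61}
R.~J. Aumann. Almost strictly competitive games. {\em Journal of the Society for Industrial and Applied Mathematics}, 9(4), 1961.

\bibitem[Birmpas et~al.(2020)]{BGHMRV20}
G.~Birmpas, J.~Gan, A.~Hollender, F.~J. Marmolejo-Coss{\'\i}o, N.~Rajgopal, and A.~A. Voudouris. Optimally deceiving a learning leader in Stackelberg games. In {\em NeurIPS}, 2020.

\bibitem[Brown et~al.(2023)]{BSV23}
W.~Brown, J.~Schneider, and K.~Vodrahalli. Is learning in games good for the learners? In {\em NeurIPS}, 2023.

\bibitem[Chen et~al.(2009)]{CDT09}
X.~Chen, X.~Deng, and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. {\em Journal of the ACM}, 56(3), 2009.

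\bibitem[Chen et~al.(2022)]{CDL22}
Y.~Chen, X.~Deng, and Y.~Li. Optimal private payoff manipulation against commitment in extensive-form games. In {\em WINE}, 2022.

\bibitem[Chen et~al.(2023)]{CDGL23}
Y.~Chen, X.~Deng, J.~Gan, and Y.~Li. Learning to manipulate a commitment optimizer. arXiv:2302.11829, 2023.

\bibitem[Conitzer and Sandholm(2006)]{CS06}
V.~Conitzer and T.~Sandholm. Computing the optimal strategy to commit to. In {\em EC}, 2006.

\bibitem[Dekel et~al.(2007)]{DEY07}
E.~Dekel, J.~C. Ely, and O.~Yilankaya. Evolution of preferences. {\em Review of Economic Studies}, 74(3), 2007.

\bibitem[Deng and Conitzer(2017)]{DC17}
Y.~Deng and V.~Conitzer. Disarmament games. In {\em AAAI}, 2017.

\bibitem[Deng et~al.(2019)]{DSS19}
Y.~Deng, J.~Schneider, and B.~Sivan. Strategizing against no-regret learners. In {\em NeurIPS}, 2019.

\bibitem[Fershtman and Judd(1987)]{FJ87}
C.~Fershtman and K.~L. Judd. Equilibrium incentives in oligopoly. {\em American Economic Review}, 77(5), 1987.

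\bibitem[Gan et~al.(2019)]{GXGTRW19}
J.~Gan, H.~Xu, Q.~Guo, L.~Tran-Thanh, Z.~Rabinovich, and M.~Wooldridge. Imitative follower deception in Stackelberg games. In {\em EC}, 2019.

\bibitem[Gr{\"o}tschel et~al.(1981)]{GLS81}
M.~Gr{\"o}tschel, L.~Lov{\'a}sz, and A.~Schrijver. The ellipsoid method and its consequences in combinatorial optimization. {\em Combinatorica}, 1(2), 1981.

\bibitem[Heifetz et~al.(2007)]{HSS07}
A.~Heifetz, C.~Shannon, and Y.~Spiegel. What to maximize if you must. {\em Journal of Economic Theory}, 133(1), 2007.

\bibitem[Kalai et~al.(2010)]{KKLS10}
A.~T. Kalai, E.~Kalai, E.~Lehrer, and D.~Samet. A commitment folk theorem. {\em Games and Economic Behavior}, 69(1), 2010.

\bibitem[Kolumbus and Nisan(2022)]{KN22}
Y.~Kolumbus and N.~Nisan. How and why to manipulate your own agent: On the incentives of users of learning agents. In {\em NeurIPS}, 2022.

\bibitem[Moulin and Vial(1978)]{MV78}
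H.~Moulin and J.-P. Vial. Strategically zero-sum games: The class of games whose completely mixed equilibria cannot be improved upon. {\em International Journal of Game Theory}, 7, 1978.

\bibitem[Norde(1999)]{N99}
H.~Norde. Bimatrix games have quasi-strict equilibria. {\em Mathematical Programming}, 85(1), 1999.

\bibitem[Olschewski and Swiatczak(2009)]{OS09}
G.~Olschewski and L.~Swiatczak. Existence of mental equilibria in $2\times2$ games. Working paper, 2009.

\bibitem[Shapley(1964)]{S64}
L.~S. Shapley. Some topics in two-person games. In {\em Advances in Game Theory}. Princeton University Press, 1964.

\bibitem[Shapley and Snow(1950)]{SS50}
L.~S. Shapley and R.~N. Snow. Basic solutions of discrete games. In {\em Contributions to the Theory of Games I}. Princeton University Press, 1950.

\bibitem[Su and Vlatakis-Gkaragkounis(2026)]{SV26}
Y.~Su and E.-V. Vlatakis-Gkaragkounis. The complexity of strategizing against no-regret learners: Pure when it is easy, hard even when mixed. arXiv:2610.36261, 2026.

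\bibitem[Tennenholtz(2004)]{T04}
M.~Tennenholtz. Program equilibrium. {\em Games and Economic Behavior}, 49(2), 2004.

\bibitem[Winter et~al.(2017)]{WMG17}
E.~Winter, L.~M{\'e}ndez-Naya, and I.~Garc{\'\i}a-Jurado. Mental equilibrium and strategic emotions. {\em Management Science}, 63(5), 2017. Earlier version, with J.~M{\'e}ndez-Naya: Mental equilibrium and rational emotions, discussion paper, 2009.

\bibitem[Zhang et~al.(2023)]{ZFA23}
B.~H. Zhang, G.~Farina, I.~Anagnostides, et~al. Computing optimal equilibria and mechanisms via learning in zero-sum extensive-form games. In {\em NeurIPS}, 2023.

\end{thebibliography}

\end{document}
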